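\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\n}{\nabla}
\newcommand{\ve}{\varepsilon}
\newcommand{\cyc}{\mathfrak{S}\,}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Jac}{Jac}

\title{Locally symmetric nearly K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

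\begin{abstract}
\noindent
We extend the classification of flat nearly K\"ahler manifolds by Cort\'es
and Sch\"afer to locally symmetric metrics of any signature. Every locally
symmetric nearly K\"ahler manifold is locally an adjoint orbit in a quadratic
Malcev algebra, and the algebra is unique once it is normalised. The manifold
is locally a product of six-spheres over Frobenius algebras and a factor with
solvable torsion. We deduce explicit lists of the strict nearly K\"ahler
manifolds which are Bochner-flat, conformally flat or of constant holomorphic
sectional curvature. Non-flat examples with vanishing holomorphic sectional
curvature exist from dimension $10$ on.
\end{abstract}

\tableofcontents

\section{Introduction}

The theory of \emph{nearly K\"ahler manifolds} was developed by Gray
\cite{G1,G2}. For definite metrics their structure is described by a theorem
of Nagy \cite{N}, and the classical curvature conditions leave very few
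non-K\"ahler examples. Constant holomorphic sectional curvature characterises
the round six-sphere among them \cite{G3}. Conformal flatness and the vanishing
of a Bochner tensor were studied in \cite{TW,EPS}. By Belgun, Moroianu and
Semmelmann \cite{BMS}, a compact simply connected symmetric space carrying a
non-parallel Killing two-form, such as the fundamental form of a strict nearly
K\"ahler structure, has a sphere as a factor.

Indefinite metrics allow many more examples. Cort\'es and Sch\"afer \cite{CS1}
proved that the flat nearly pseudo-K\"ahler manifolds are given locally by
$J_p=\exp(2\eta_p)J_{can}$, where $\eta$ is a constant three-form of type
$(3,0)+(0,3)$ with isotropic support. In \cite{CS2} they identified the complete
simply connected ones with two-step nilpotent Lie groups. Sch\"afer \cite{S}
split off the K\"ahler factor when the kernel of $DJ$ is nondegenerate, and
obtained structure results in dimensions $8$ and $10$ assuming, in particular,
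that $DJ$ has non-zero length. Much earlier, Kirichenko considered constant type
and constant holomorphic conformal curvature beyond the definite case
\cite{K1,K2}. We have not seen the text of these two papers and cannot exclude
some overlap of \cite{K2} with our last section.

Here we replace flatness by local symmetry, with no assumption on the
dimension, the signature or the kernel of $DJ$. Two classical facts guide the
construction. A semisimple Hermitian symmetric space is an adjoint orbit in a
Lie algebra, and $S^6$ is an orbit in the imaginary octonions. In both cases
$J_p=\ad_p$, and the ambient algebra is a \emph{Malcev algebra}.

The paper is organised as follows. Section \ref{basic} reduces local symmetry
to algebraic conditions at one point. In Section \ref{symm} we prove the main
result, Theorem \ref{main}: simply connected symmetric nearly pseudo-K\"ahler
manifolds correspond bijectively to reduced pairs $(\fm,h)$, where $\fm$ is a
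quadratic Malcev algebra and $\ad_h^3=-\ad_h$. Theorem \ref{split} then splits
such a manifold into six-spheres over Frobenius algebras and a factor whose
torsion defines a solvable algebra. This gives an explicit list when $DJ$ has
no kernel. We show by an example that the splitting fails without local
symmetry. The solvable factors are classified only in the sense of
Theorem \ref{main}. We do not list them: they include all pseudo-K\"ahler
symmetric spaces, and their derived length is unbounded.

Section \ref{boch} treats Bochner-flat manifolds, a class which contains the
conformally flat ones and those of constant holomorphic sectional curvature.
The strict ones turn out to be locally symmetric, and Theorem \ref{list} lists
them. In particular, a strict manifold has vanishing holomorphic sectional
curvature exactly when it is locally given by
\[
g_p=g_{can}-g_{can}(\eta_p\,\cdot\,,\eta_p\,\cdot\,),\qquad
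J_p=\exp(2\eta_p)J_{can},
\]
where $\eta(\Sigma,\Sigma,\cdot)=0$ for the support $\Sigma$ of $\eta$
(Corollary \ref{hol}). The classification of \cite{CS1} is the case of isotropic
$\Sigma$. The paper ends with the conformally flat case (Corollary \ref{conf}).

\section{Basic facts about locally symmetric nearly pseudo-K\"ahler manifolds}
\label{basic}

All manifolds are connected and all algebras are finite-dimensional.

\begin{Def}
An almost pseudo-Hermitian manifold $(M,g,J)$ with Levi-Civita connection $D$
is \textsf{nearly pseudo-K\"ahler} if $(D_XJ)X=0$ for all $X$. It is
\textsf{strict} if $DJ\neq0$. It is \textsf{locally symmetric} if the curvature
$R(X,Y)=[D_X,D_Y]-D_{[X,Y]}$ satisfies $DR=0$.
\end{Def}

Put $\eta=\frac12JDJ$ and $\n=D-\eta$. The following facts hold in any
signature, see \cite[Proposition 1]{CS1} and \cite[Proposition 1.2]{S}. The
tensor $\eta(X,Y,Z)=g(\eta_XY,Z)$ is a three-form of type $(3,0)+(0,3)$, the
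torsion of $\n$ is $-2\eta$, and
\[ \n g=0,\qquad \n J=0,\qquad \n\eta=0. \]

We fix notation for a pseudo-Hermitian vector space $(V,\ip\cdot\cdot,J)$ with
a real three-form $\eta$ of this type. Tensors are extended complex-linearly to
$V_\bC=E\oplus F$, where $E=V^{1,0}$ and $F=V^{0,1}$. \emph{The letters
$x,y,z,w$ denote vectors of $E$, and $\alpha,\beta$ denote vectors of $F$.}
The anticommutative product $XY:=\eta_XY$ defines the \textsf{torsion algebra},
and
\[ EE\subset F,\qquad FF\subset E,\qquad EF=0. \]
The \textsf{support} of $\eta$ is the span $\Sigma=VV$, and $\Sigma^\perp$ is the
kernel of $\eta$. We write $\mathfrak S$ for the cyclic sum over $x,y,z$.
An element of $\fu(V)_\bC$ is determined by its restriction to $E$, which can
be prescribed freely. One such element is
\[ Q(x,\alpha):=[\eta_\alpha,\eta_x],\qquad Q(x,\alpha)y=\alpha(xy). \]

\begin{Lem}[cf.\ \cite{G1,S}]\label{curv}
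On a nearly pseudo-K\"ahler manifold, $B(x,\alpha)y:=R(y,\alpha)x$ defines
elements $B(x,\alpha)\in\fu(T_pM)_\bC$ such that
\begin{gather}
\ip{B(x,\alpha)y}{\beta}=\ip{B(y,\beta)x}{\alpha},\qquad
\overline{B(x,\alpha)}=-B(\bar\alpha,\bar x),\tag{B1}\label{B1}\\
B(x,\alpha)y-B(y,\alpha)x=2(xy)\alpha.\tag{B2}\label{B2}
\end{gather}
Moreover,
\begin{equation}\label{RB}
\begin{aligned}
R(x,y)&=-2\eta_{xy}, & R(x,\alpha)&=B(x,\alpha)+2Q(x,\alpha),\\
R^\n(x,y)&=0, & R^\n(x,\alpha)&=B(x,\alpha)+3Q(x,\alpha).
\end{aligned}
\end{equation}
\end{Lem}

\begin{proof}
Since $\n\eta=0$, we have $R(X,Y)=R^\n(X,Y)+[\eta_X,\eta_Y]-2\eta_{XY}$.
The last two terms have the pair symmetry of a curvature tensor, so $R^\n$ has
it too. As $R^\n(X,Y)$ commutes with $J$, it follows that $R^\n(x,y)=0$. Hence
$R(x,y)=-2\eta_{xy}$ and $R(x,\alpha)=R^\n(x,\alpha)-Q(x,\alpha)$ lies in
$\fu(T_pM)_\bC$. The first Bianchi identity for $x,y,\alpha$ is \eqref{B2}.
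It gives $R(x,\alpha)y=B(y,\alpha)x=(B+2Q)(x,\alpha)y$. Finally, \eqref{B1}
expresses the pair symmetry and the reality of $R$.
\end{proof}

\begin{Def}
A \textsf{symmetric datum} on a pseudo-Hermitian vector space $V$ consists of a
real three-form $\eta$ of type $(3,0)+(0,3)$ and a bilinear map
$B:E\times F\to\fu(V)_\bC$ satisfying \eqref{B1}, \eqref{B2} and
\begin{gather}
B(x,xy)=0,\tag{B3}\label{B3}\\
[A,B(x,\alpha)]=B(Ax,\alpha)+B(x,A\alpha)\quad\text{for all }A\in\fb.
\tag{B4}\label{B4}
\end{gather}
Here $\fb\subset\fu(V)$ is the space of real points of the span of all
$B(x,\alpha)$.
\end{Def}

\begin{Prop}\label{datum}
A nearly pseudo-K\"ahler manifold is locally symmetric if and only if $\n B=0$
and \eqref{B3} holds. In this case $(\eta,B)$ is a symmetric datum, whose
isomorphism class does not depend on the point. This class determines $(M,g,J)$
locally. It determines $(M,g,J)$ globally if $M$ is complete and simply
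connected.
\end{Prop}

The proof uses the following identities, which will also be needed later.

\begin{Lem}\label{ident}
Assume \eqref{B1}--\eqref{B3}. Then $\Theta(x,y,z):=B(x,yz)$ is alternating,
and for all $A\in\fb_\bC+\bC J$
\begin{gather}
2(xy)(zw)=\Theta(x,z,w)y-\Theta(y,z,w)x,\label{ia}\\
\Theta(x,y,z)w=\cyc\Theta(w,y,z)x=\cyc(xw)(yz),\label{ib}\\
(Ax)y=x(Ay)=-A(xy).\label{ic}
\end{gather}
The commutator of two such endomorphisms $A,A'$ annihilates $\Sigma$ and takes
values in the kernel of $\eta$.
\end{Lem}

\begin{proof}
The tensor $\Theta$ is alternating by \eqref{B3}, and \eqref{ia} is \eqref{B2}
with $\alpha=zw$. Thus
\[
2(xw)(yz)=\Theta(x,y,z)w-\Theta(w,y,z)x,\qquad
2(yz)(xw)=-\Theta(w,x,y)z-\Theta(w,z,x)y.
\]
Adding these equations gives the first equality in \eqref{ib}. The cyclic sum
of the first equation then gives the second equality.

By \eqref{B1} and \eqref{B3} we have $\ip{Ax}{xy}=0$, which is also true for
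$A=J$. So $\eta(Ax,y,z)$ is alternating, and this is \eqref{ic}. The last
assertion follows from
\[ \eta(AA'x,y,z)=\eta(x,Ay,A'z)=\eta(Ax,y,A'z)=\eta(A'Ax,y,z) \]
and its conjugate.
\end{proof}

\begin{proof}[Proof (of Proposition \ref{datum})]
We have $D_XR=\n_XR+\eta_X\cdot R$. By \eqref{RB}, the covariant four-tensors
$R$ and $\n_XR$ vanish on vectors of pure type unless exactly two of them lie
in $E$. For $\eta_w\cdot R$ exactly three must lie in $E$, and for
$\eta_{\bar w}\cdot R$ exactly one. Hence $DR=0$ if and only if $\n R=0$ and
$\eta_w\cdot R=0$ for all $w$.

The first condition means $\n B=0$. The second reads
$R(wx,y)z+R(x,wy)z+R(x,y)(wz)=0$, that is
\begin{equation}\label{etaR}
B(z,wy)x-B(z,wx)y=2(xy)(wz).
\end{equation}
If \eqref{B3} holds, this is \eqref{ia}. Conversely, \eqref{etaR} with $y=w$
gives $B(z,wx)w=2(wx)(wz)$. Then \eqref{B2} yields $B(w,wx)z=0$.

Let $DR=0$. Then $R$ is annihilated by $R^\n(x,\alpha)$ and by all $\eta_X$.
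So it is annihilated by $Q(x,\alpha)$, and by \eqref{RB} also by $B(x,\alpha)$.
This proves \eqref{B4}. The connection $\n$ has the same geodesics as $D$. Its
torsion and curvature are parallel and are determined by $(\eta,B)$. By
\cite[Ch.~VI, Theorems 7.4 and 7.8]{KN}, an isomorphism of data therefore extends
to a local affine isomorphism, and to a global one in the complete simply
connected case. This map preserves the parallel tensors $g$ and $J$.
\end{proof}

Accordingly, the local classifications below are global for complete simply
connected manifolds, provided that the models are taken complete and simply
connected.

\section{Classification results for locally symmetric nearly pseudo-K\"ahler
manifolds}\label{symm}

Let $(\fm,[\cdot,\cdot])$ be a real anticommutative algebra with a nondegenerate
scalar product such that $\Psi(X,Y,Z):=\ip{[X,Y]}Z$ is alternating. Put
\[ \Jac(X,Y,Z)=[[X,Y],Z]+[[Y,Z],X]+[[Z,X],Y]. \]
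Then $\Phi(X,Y,Z,T):=\ip{\Jac(X,Y,Z)}T$ is a four-form. One calls $\fm$ a
\textsf{quadratic Malcev algebra} if $\Jac(X,Y,[X,Z])=[\Jac(X,Y,Z),X]$, or
equivalently
\begin{equation}\label{malcev}
\Phi(X,Y,[X,Z],T)=\Phi(X,Y,Z,[X,T]).
\end{equation}
In a Malcev algebra the maps $\delta(X,Y)=[\ad_X,\ad_Y]+\ad_{[X,Y]}$ are
derivations, by Sagle \cite{Sa}. Here they are skew-symmetric. Their span is
an ideal of the derivation algebra, hence the Lie algebra of a connected group
$G$ of isometric automorphisms.

Let $h\in\fm$ satisfy $\ad_h^3=-\ad_h$. Then $\fm$ is the orthogonal sum of
$\fm_0=\ker\ad_h$ and $V=[h,\fm]$, and $J=\ad_h|_V$ makes $V$ pseudo-Hermitian.
We denote by $\fm_0'$ the projection of $[V,V]$ to $\fm_0$, and by $M(\fm,h)$
the orbit $G\cdot h$.

\begin{Def}
Such a pair $(\fm,h)$ is called a \textsf{Hermitian Malcev algebra}. It is
\textsf{reduced} if either $\fm_0'=\fm_0$, or $\ip hh=0$ and the orthogonal
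space of $\fm_0'$ in $\fm_0$ is spanned by a null vector $\nu$ with $\ip h\nu=1$.
\end{Def}

\begin{Th}\label{main}
\begin{enumerate}
\item[a)] For every Hermitian Malcev algebra, the orbit $M(\fm,h)$ with the
induced metric and with $J_p=\ad_p$ is a complete locally symmetric nearly
pseudo-K\"ahler manifold.
\item[b)] Every locally symmetric nearly pseudo-K\"ahler manifold is locally
isomorphic to $M(\fm,h)$ for a reduced $(\fm,h)$, which is unique up to
isomorphism. The manifold is strict if and only if $\fm$ is not a Lie algebra.
\item[c)] Assigning to $(\fm,h)$ the universal cover of $M(\fm,h)$ gives a
bijection between the isomorphism classes of reduced Hermitian Malcev algebras
and those of complete simply connected locally symmetric nearly pseudo-K\"ahler
manifolds.
\end{enumerate}
\end{Th}

We first show in two lemmas that reduced algebras and symmetric data are
equivalent. The letters $a,b$ denote elements of $\fm_0$ or its
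complexification.

\begin{Lem}\label{algdat}
In a Hermitian Malcev algebra, $\fm_0$ is a subalgebra and $\rho(a)=\ad_a|_V$
defines a homomorphism $\fm_0\to\fu(V)$. The formulas
\begin{equation}\label{dict}
[x,y]=2i\,xy,\qquad \rho([x,\alpha])=-B(x,\alpha)
\end{equation}
define a symmetric datum on $V$.
\end{Lem}

\begin{proof}
For eigenvectors $Y_j$ of $\ad_h$ with eigenvalues $\lambda_j\in\{0,\pm i\}$
we have
\begin{equation}\label{hPhi}
\Phi(h,Y_1,Y_2,Y_3)=(\lambda_1+\lambda_2+\lambda_3)\Psi(Y_1,Y_2,Y_3).
\end{equation}
By \eqref{malcev} with $X=h$, this vanishes unless the $\lambda_j$ are all equal.
So $\Psi(Y_1,Y_2,Y_3)\ne0$ requires that the $\lambda_j$ are equal or have sum
zero. It follows that $\fm_\bC=(\fm_0)_\bC\oplus E\oplus F$ is a
$\mathbb Z_3$-grading. Thus \eqref{dict} makes sense, and \eqref{B1} follows
from $\ip{B(x,\alpha)y}\beta=-\ip{[x,\alpha]}{[y,\beta]}$.

Linearising \eqref{malcev} in $X$ in the direction $h$, we get
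\[ 2i\,\Phi(X,Y,y,\alpha)=\Phi(h,Y,y,[X,\alpha])-\Phi(h,Y,[X,y],\alpha). \]
We take $(X,Y)=(a,b)$ and $(X,Y)=(x,\beta)$. With \eqref{hPhi} this gives
\begin{equation}\label{Phi1}
\Phi(a,b,y,\alpha)=0,\qquad
\Phi(x,y,\alpha,\beta)=\tfrac32\ip{[x,y]}{[\alpha,\beta]}.
\end{equation}
The first equation says that $\rho$ is a homomorphism and that
$[a,[y,\alpha]]=[[a,y],\alpha]+[y,[a,\alpha]]$. This proves \eqref{B4}.
The second is equivalent to \eqref{B2}, because
$\ip{[x,y]}{[\alpha,\beta]}=4\ip{(xy)\alpha}\beta$ and
\[ \Phi(x,y,\alpha,\beta)=\ip{[x,y]}{[\alpha,\beta]}
+\ip{B(x,\alpha)y-B(y,\alpha)x}\beta. \]
Finally, \eqref{malcev} and \eqref{hPhi} give
\[ 0=\Phi(x,y,[x,h],a)=\Phi(x,y,h,[x,a])=3i\ip{[[x,y],x]}a, \]
which proves \eqref{B3}.
\end{proof}

\begin{Lem}\label{datalg}
Every symmetric datum arises in this way from a reduced Hermitian Malcev
algebra, which is unique up to isomorphism. It is a Lie algebra if and only if
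$\eta=0$.
\end{Lem}

\begin{proof}
\emph{Construction.} We begin with a construction of Faulkner \cite{F}.
By \eqref{B4}, $\fb$ is a Lie algebra. By \eqref{B1}, the formula
\begin{equation}\label{bform}
\ip{B(x,\alpha)}A=-\ip{Ax}\alpha,\qquad A\in\fb_\bC,
\end{equation}
gives a well-defined nondegenerate real scalar product on $\fb$. It is invariant
by \eqref{B4}.

If $J\in\fb$, put $\fm_0=\fb$ and $h=J$. Otherwise let $\fm_0$ be the orthogonal
sum of $\fb$ and a central plane with null basis $h,\nu$, where $\ip h\nu=1$.
Extend the representation of $\fb$ on $V$ by $\rho(h)=J$ and $\rho(\nu)=0$. We
abbreviate $\rho(a)X$ to $aX$. On the orthogonal sum $\fm=\fm_0\oplus V$ we
extend the bracket of $\fm_0$ to a real anticommutative bracket by
\[
[a,X]=aX,\qquad [x,y]=2i\,xy,\qquad
[x,\alpha]\in(\fm_0)_\bC,\quad \ip{[x,\alpha]}a=\ip{ax}\alpha.
\]
Then $\Psi$ is alternating, $\ad_h^3=-\ad_h$, and \eqref{dict} holds. The
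orthogonal space of $\fm_0'$ in $\fm_0$ is $\ker\rho$, so the condition for
being reduced is satisfied.

\emph{The Malcev identity.} The form $\Phi$ vanishes on $\fm_0$. It satisfies
\eqref{Phi1}, because $\rho$ is a representation and \eqref{B2} holds. In view
of the $\mathbb Z_3$-grading, its only other components are
\begin{equation}\label{Phi2}
\Phi(a,x,y,z)=3\Psi(ax,y,z)
\end{equation}
and the conjugate one; here we used \eqref{ic}. In particular, $\Phi=0$ if and
only if $\eta=0$.

For vectors $X_1,\dots,X_5$ and a permutation $(j,k,r,s,t)$ of $(1,\dots,5)$ put
\[ f_{jk}=f_{kj}=\operatorname{sgn}(j,k,r,s,t)\,\Phi([X_j,X_k],X_r,X_s,X_t). \]
The linearisation of \eqref{malcev}, with $X_1,X_2$ in place of $X$ and
$(Z,T,Y)=(X_3,X_4,X_5)$, is $f_{13}+f_{24}=f_{14}+f_{23}$. So it suffices to
find numbers $c_1,\dots,c_5$ with
\[ f_{jk}=c_j+c_k\quad\text{for all }j\neq k. \]
This property does not depend on the order of the $X_j$. We may assume that they
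are homogeneous, of total degree $0$ in $\mathbb Z_3$. If at least three of them
have degree $0$, all $f_{jk}$ vanish. Up to conjugation three cases remain, which
we evaluate by \eqref{Phi1}, \eqref{Phi2} and Lemma \ref{ident}.

\begin{enumerate}
\item[1)] $(a,b,x,y,z)$. Put $q=3\Psi(abx,y,z)=3\Psi(bax,y,z)$. For $j,k\ge3$
we find $f_{12}=f_{jk}=0$, $f_{1k}=q$ and $f_{2k}=-q$. Take $c=(q,-q,0,0,0)$.

\item[2)] $(a,x,y,\alpha,\beta)$. Put $q=\frac32\ip{[ax,y]}{[\alpha,\beta]}$.
We find $f_{12}=f_{13}=q$, $f_{14}=f_{15}=-q$, $f_{23}=2q$ and $f_{45}=-2q$.
The other four values vanish. Take $c=(0,q,q,-q,-q)$.

\item[3)] $(x_1,x_2,x_3,x_4,\alpha)$. For an even permutation $(j,k,r,s)$ of
$(1,2,3,4)$ we find
\[ f_{jk}=-12i\ip{(x_jx_k)(x_rx_s)}\alpha=-f_{rs}. \]
For $j\le4$ put $c_j=\frac12\sum_{k\le4,\,k\ne j}f_{jk}$. Then $f_{jk}=c_j+c_k$
for $j,k\le4$. By \eqref{ib},
\[ f_{15}=6i\ip{\Theta(x_2,x_3,x_4)x_1}\alpha
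=\tfrac12(f_{12}+f_{13}+f_{14})=c_1. \]
Permuting the $x_j$ gives $f_{j5}=c_j$ for all $j\le4$. Take $c_5=0$.
\end{enumerate}

\emph{Uniqueness.} Let $(\fm,h)$ be any reduced algebra with the given datum.
Then $\rho(\fm_0')=\fb$, and $\ker\rho$ is the orthogonal space of $\fm_0'$ in
$\fm_0$. The scalar product of $\fm_0'$ is the pull-back of \eqref{bform}.
If $\fm_0'=\fm_0$, then $\rho$ identifies $(\fm_0,h)$ with $(\fb,J)$.

Otherwise $\fm_0=\fm_0'\oplus\bR h$. Here $\fm_0'$ is an ideal of $\fm_0$ by
\eqref{Phi1}, and $h$ is central in $\fm_0$. Hence $[\fm_0,\fm_0]\perp\nu$, so
$\nu$ is central too. The orthogonal complement of $h$ and $\nu$ in $\fm_0$ is
then an ideal, which $\rho$ maps isomorphically and isometrically onto $\fb$.
Also $J\notin\fb$, since $\ker\rho=\bR\nu$. In both cases $(\fm_0,h,\rho)$ is as
constructed above, and together with $\eta$ it determines $\fm$.
\end{proof}

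\begin{proof}[Proof (of Theorem \ref{main})]
a) For eigenvectors $X,Y$ of $\ad_h$ with eigenvalues $\lambda,\lambda'$ we have
\[ \delta(X,Y)h=-(\lambda+\lambda'+\ad_h)[X,Y]\in V_\bC. \]
Also $\delta(h,X)h=2X$ for $X\in V$. So the orbit has tangent space $V$ and normal
space $\fm_0$ at $h$, and it is a $G$-homogeneous almost pseudo-Hermitian
manifold.

Let $\mathrm{II}$ be its second fundamental form. Differentiating $JY=[p,Y]$ for
a tangent vector field $Y$ gives
\[ (D_XJ)Y+\mathrm{II}(X,JY)=[X,Y]. \]
Hence the orbit is nearly pseudo-K\"ahler. At $h$ we have
$\eta_XY=\frac12J[X,Y]_V$, where the subscript denotes projection to $V$.
Further, $\mathrm{II}(x,y)=0$ and $\mathrm{II}(x,\alpha)=i[x,\alpha]$. The Gauss
equation yields
\[ \ip{R(y,\alpha)x}\beta=-\ip{[x,\alpha]}{[y,\beta]}. \]
So the tensors $\eta$ and $B$ of the orbit are those of Lemma \ref{algdat}.
In particular \eqref{B3} holds.

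For $X\in V$ consider the complete vector field $\xi(p)=\frac12\delta(h,X)p$.
At $h$ it satisfies $\xi=X$ and
\[ D_Y\xi=\tfrac12\big([h,[X,Y]]-[X,JY]+[JX,Y]\big)_V=\eta_XY. \]
Therefore $\n_XB=D_XB-\eta_X\cdot B=\mathcal L_\xi B=0$ at $h$. By homogeneity and
Proposition \ref{datum}, the orbit is locally symmetric. Since $D_\xi\xi$ is
invariant under the flow of $\xi$ and vanishes at $h$, the integral curve through
$h$ is the geodesic with initial vector $X$. This proves completeness.

b) and c) follow from a), Proposition \ref{datum} and Lemmas \ref{algdat} and
\ref{datalg}.
\end{proof}

Next we describe the factors on which $DJ$ has no kernel. A
\textsf{Frobenius algebra} is here a commutative associative unital real algebra
$\cA$ with a linear form $\tau$ such that $\tau(ab)$ is nondegenerate. Let $\bO$
be the octonions or the split octonions. With the cross product and the norm
form, $\operatorname{Im}\bO$ is a quadratic Malcev algebra. The same is then true
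of $\operatorname{Im}\bO\otimes\cA$, if we extend both $\cA$-bilinearly and compose
the scalar product with $\tau$. For $h\in\operatorname{Im}\bO$ of norm $1$ we call
\[ S^6(\cA):=M(\operatorname{Im}\bO\otimes\cA,\,h\otimes1) \]
a \textsf{six-sphere over} $\cA$. It has dimension $6\dim\cA$ and also depends on
$\tau$ and $\bO$. For $\cA=\bR$ and $\tau(1)=1/c$ it is a six-dimensional sphere
or pseudo-sphere of constant curvature $c$, which we denote by $S^6_c$.

The derived series of the torsion algebra is $V^{(0)}=V$,
$V^{(k+1)}=V^{(k)}V^{(k)}$. We say that the torsion is \textsf{solvable} if this
series reaches $0$.

\begin{Th}\label{split}
Every locally symmetric nearly pseudo-K\"ahler manifold is locally isomorphic
to a product
\[ S^6(\cA_1)\times\dots\times S^6(\cA_r)\times M',\qquad r\ge0, \]
where the $\cA_j$ are local Frobenius algebras and $M'$ is a locally symmetric
nearly pseudo-K\"ahler manifold with solvable torsion. The factor $M'$ is a point
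if and only if $D_XJ\neq0$ for all $X\ne0$.
\end{Th}

We treat the case $\Sigma=V$ first. A related result for Malcev algebras which are
assumed to contain the simple seven-dimensional one is the factorisation theorem
of L\'opez Sol\'is \cite{L}.

\begin{Lem}\label{perfect}
Let $(\eta,B)$ be a symmetric datum with $\Sigma=V$ and $J\in\fb$. Then
$\cA=J\fb\subset\operatorname{End}V$ is a Frobenius algebra. There is a surjective
$\cA$-bilinear map $H:E\times F\to\cA_\bC$ with
\begin{equation}\label{H}
B(x,\alpha)y=H(x,\alpha)y,\qquad \ip x\alpha=\tau(H(x,\alpha)).
\end{equation}
The datum is that of a product of six-spheres over the local factors of $\cA$.
\end{Lem}

\begin{proof}
The elements $a\in\cA$ are symmetric and commute with $J$. By Lemma \ref{ident}
they commute with each other and satisfy $(aX)Y=a(XY)$. Put $H=-iJB$, so that
$\overline{H(x,\alpha)}=H(\bar\alpha,\bar x)$. From $F=EE$ and \eqref{ib} we get
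\[ aH(x,\alpha)=H(ax,\alpha)=H(x,a\alpha). \]
The values of $H$ span $\cA_\bC$, so $\cA$ is an algebra, and it contains
$1=-J^2$. Using \eqref{bform} define $\tau(a)=\ip{Ja}J$. Then \eqref{H} holds,
and $\tau(aH(x,\alpha))=\ip{ax}\alpha$ shows that $\cA$ is Frobenius. The
idempotents of $\cA$ split the datum, so we may assume that $\cA$ is local.
Its residue field is $\bR$ or $\bC$.

The elements $H(x,yz)$ span $\cA_\bC$. Each of the finitely many characters of
$\cA_\bC$ thus gives a non-zero polynomial in $x,y,z$. So $H(x,yz)$ is invertible
for generic $x,y,z$, which also shows that $H$ is surjective. By \eqref{ib}, such
$x,y,z$ generate $E$ over $\cA_\bC$. They form a basis, since $H(x,yz)$ is
alternating and $\cA$-trilinear.

The Hermitian form $H(x,\bar y)$ is nondegenerate by \eqref{H}. Every unit of
$\cA$ is a square up to sign, and is a square if the residue field is $\bC$. The
Gram--Schmidt process therefore gives a basis $e_1,e_2,e_3$ with
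$H(e_j,\bar e_k)=\ve_j\delta_{jk}$ and $\ve_j=\pm1$. For residue field $\bC$ we
take all $\ve_j=1$.

With $\mu=H(e_1,e_2e_3)$ we have $e_2e_3=\ve_1\mu\bar e_1$, and cyclically.
Equation \eqref{B2} for $(e_2,e_3,\bar e_2)$ becomes
$2\mu\bar\mu=\ve_1\ve_2\ve_3$. For residue field $\bR$, reduction modulo the
maximal ideal shows that this sign is $+1$. So $2\mu\bar\mu=1$ in both cases.
Replacing $e_1$ by $\sqrt2\,\bar\mu e_1$, we obtain $\mu=1/\sqrt2$.

The datum is thus determined by $(\cA,\tau)$ and by the signs, which up to order
are $(1,1,1)$ or $(1,-1,-1)$. For $\cA=\bR$ and $\tau(1)=1$, these two normal
forms belong to the two spheres $S^6_1$ defined by the octonions and the split
octonions. Extending scalars gives the data of the spheres $S^6(\cA)$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{split})]
Let $V_1=V_1V_1$ be the last term of the derived series, and write
$(V_1)_\bC=E_1\oplus F_1$. By \eqref{ic} and induction, $V_1$ is invariant under
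$J$ and $\fb$. By \eqref{B2} we have $FF_1=F(E_1E_1)\subset E_1$, so $V_1$ is an
ideal. Hence $V_2=V_1^\perp$ is an ideal, invariant under $J$ and $\fb$, and
$V_1V_2=0$.

Let $C$ be the associative algebra generated, without adjoining a unit, by the
operators $\Theta(x,y,z)|_{E_1}$ with $x,y,z\in E_1$. It is commutative by
Lemma \ref{ident}. From \eqref{ia} and $E_1=(E_1E_1)(E_1E_1)$ we get $CE_1=E_1$.
By Nakayama's lemma, $C$ contains the identity of $E_1$. On the other hand,
$C$ annihilates $E_1\cap(V_2)_\bC$ by \eqref{ib}. It follows that
$V=V_1\oplus V_2$, and that $V_2$ is solvable.

By \eqref{B1}, $B(x,\alpha)=0$ if $x$ and $\alpha$ belong to different summands.
By \eqref{B2}, it follows that $B(x,\alpha)y=0$ if $x,\alpha$ belong to one
summand and $y$ to the other. So the datum is a direct sum. By
Theorem \ref{main} and Proposition \ref{datum}, the manifold is locally the
corresponding product.

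For the summand $V_1$, \eqref{ib} and \eqref{ic} give
$A\Theta(x,y,z)=\Theta(Ax,y,z)$ on $E_1$ for $A\in\fb_\bC$. Thus $C$ is already the
linear span of its generators. Since $1\in C$, this summand satisfies $J\in\fb$,
and Lemma \ref{perfect} applies. Finally, $V_2=0$ if and only if $\Sigma=V$, that
is, if and only if $\eta$ has no kernel.
\end{proof}

\noindent{\bf Remarks:}
1) Let $(\eta,B)$ be the datum of a six-sphere over $\bR[t]/(t^d)$. Then
$(t\eta,t^2B)$ is again a symmetric datum, and its derived series is
$V^{(k)}=t^{2^k-1}V$. So the derived length of $M'$ is unbounded.

2) Without local symmetry there need not be a splitting into a factor with
$\Sigma=V$ and a solvable factor. Let $\fs=\mathfrak{su}(3)$,
$\fk=\mathfrak{so}(3)$, $\fl=\fs\oplus\fk$ and $U=\fs\otimes\bR^3$. The double
extension $\fl\oplus U\oplus\fl^*$ of \cite{MR} is a Lie algebra with an invariant
scalar product, whose quotient by $\fl^*$ is $\fl\ltimes U$. Put
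$\omega=e^{2\pi i/3}$. The matrix $\operatorname{diag}(1,\omega,\omega^2)$ and a
rotation by $2\pi/3$ induce an isometric automorphism of order three. The
associated naturally reductive $3$-symmetric space is nearly pseudo-K\"ahler
\cite[Proposition 5.6]{G2}. Here $E$ is the $\omega$-eigenspace, and $xy$ is a
fixed non-zero multiple of the Lie bracket.

Indicate $\omega^j$-eigenspaces by an index $j$ and compute modulo $\fl^*$. Since
$[\fs_1,\fs_j]=\fs_{j+1}$ and $[\fk_1,\fk_1]=0$, the $(1,0)$-part of the last term
of the derived series projects onto $\fs_1\oplus U_1$. A splitting would therefore
give an element $s+k+u\in\fs_1\oplus\fk_1\oplus U_1$ with $k\neq0$ which commutes
with $\fs_1\oplus U_1$. This forces $s=0$ and then $kU_1=0$, which is false.

\section{Classification results for Bochner-flat nearly pseudo-K\"ahler manifolds}
\label{boch}

\begin{Def}
A nearly pseudo-K\"ahler manifold is \textsf{Bochner-flat} if there is a field $P$
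of symmetric endomorphisms commuting with $J$ such that
\[ g(R(X,JX)JX,X)=g(X,X)\,g(PX,X)\quad\text{for all }X. \]
\end{Def}

For pseudo-K\"ahler metrics this is the vanishing of the Bochner tensor.
Pointwise constant holomorphic sectional curvature $c$ is the case
$P=c\,\mathrm{Id}$.

For $X=x+\bar x$ the condition reads
$\ip{B(x,\bar x)x}{\bar x}=\ip x{\bar x}\ip{Px}{\bar x}$. By \eqref{B1} and
\eqref{B2}, $\ip{(B+Q)(x,\alpha)y}\beta$ is symmetric in $x,y$ and in
$\alpha,\beta$. Polarisation therefore turns the condition into
\begin{equation}\label{BF}
4B(x,\alpha)y=\ip x\alpha Py+\ip y\alpha Px+\ip{Px}\alpha y+\ip{Py}\alpha x
+4(xy)\alpha.
\end{equation}
For any $\eta$ and $P$, this formula defines a tensor satisfying \eqref{B1} and
\eqref{B2}.

\begin{Prop}\label{BFsym}
A strict Bochner-flat nearly pseudo-K\"ahler manifold is locally symmetric and
satisfies
\begin{equation}\label{key}
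x(Px)=0,\qquad 4(xy)(xz)=\eta(x,y,z)Px+\eta(Px,y,z)x.
\end{equation}
\end{Prop}

\begin{proof}
Since $\n\eta=0$, we have $R^\n(w,\alpha)\cdot\eta=0$. By pair symmetry this means
$\cyc R^\n(x,yz)w=0$. We insert \eqref{RB} and \eqref{BF} and then put $w=x$. The
result is
\begin{align*}
16(xy)(xz)={}&4\eta(x,y,z)Px+\big(2\eta(Px,y,z)+\eta(x,Py,z)+\eta(x,y,Pz)\big)x\\
&+\eta(x,Px,z)y-\eta(x,Px,y)z.
\end{align*}
The scalar product with $xy$ gives $0=5\,\eta(x,y,z)\,\eta(x,y,Px)$. The first
factor is a non-zero polynomial, so $x(Px)=0$. Hence $\eta(Px,y,z)$ is
alternating, and the displayed equation reduces to \eqref{key}.

Equation \eqref{key} determines $P$. Indeed, the difference $P'$ of two solutions
satisfies $\eta(x,y,z)P'x+\eta(P'x,y,z)x=0$. So a generic $x$ is an eigenvector,
$P'$ is a scalar, and this scalar is zero. As $g$, $J$ and $\eta$ are
$\n$-parallel, so are $P$ and $B$. Finally, \eqref{BF} and \eqref{key} imply
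\eqref{B3}, and Proposition \ref{datum} applies.
\end{proof}

We now construct the two families which are not products involving spheres. The
first extends the manifolds of \cite{CS1}. Here we write $J_{can}$ for the complex
structure of $V$.

\begin{Prop}\label{Meta}
Let $\eta$ be a real three-form of type $(3,0)+(0,3)$ on $V$ with
$\Sigma\Sigma=0$. Then
\begin{equation}\label{explicit}
g_p(X,Y)=\ip XY-\ip{\eta_pX}{\eta_pY},\qquad J_p=\exp(2\eta_p)J_{can},
\qquad p\in V,
\end{equation}
defines a complete locally symmetric nearly pseudo-K\"ahler manifold $M(\eta)$
with datum $(\eta,-Q)$. Its holomorphic sectional curvature vanishes. It is flat
if and only if $\Sigma$ is isotropic.
\end{Prop}

\begin{proof}
The tensor $B=-Q$ is \eqref{BF} with $P=0$, and it satisfies \eqref{B3}. The
hypothesis means $V\Sigma\subset\Sigma^\perp$. So $Q(x,\alpha)$ takes values in
the kernel of $\eta$. It therefore annihilates the three-form $\eta$, and hence
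$B$. Thus $(\eta,-Q)$ is a symmetric datum. Let $M$ be the complete simply
connected manifold which belongs to it by Theorem \ref{main}. By \eqref{RB},
\[ R(X,Y)=-[\eta_X,\eta_Y]-2\eta_{XY}. \]
This vanishes if and only if $V\Sigma=0$, that is, if and only if $\Sigma$ is
isotropic.

We compute in a $D$-parallel frame along the geodesic $\gamma$ with initial vector
$p$. In this frame $R$ and $\eta_{\dot\gamma}=\eta_p$ are constant. We have
$R(Y,p)p=-3\eta_p^2Y$ and $\eta_p^3=0$. The Jacobi fields vanishing at $t=0$ are
therefore $(t+\frac12t^3\eta_p^2)Y$. From $D_{\dot\gamma}J=2\eta_pJ$ we get
$J=\exp(2t\eta_p)J_{can}$. The differential of the exponential map at $p$ is
$1+\frac12\eta_p^2$, which is invertible and commutes with $\eta_p$ and $J_{can}$.
So the exponential map pulls the structure of $M$ back to \eqref{explicit}.

The geodesic equation of \eqref{explicit} is
$\ddot p+2\dot p(p\dot p)+p(p\ddot p)=0$. It shows that
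$\ddot p\in V\Sigma\subset\Sigma^\perp$. Hence $p\dot p$ and
$\ddot p=-2\dot p(p\dot p)$ are constant, and $M(\eta)$ is complete.
\end{proof}

For the second family write $(x,y)=\ip x{\bar y}$. Let $e,n\in E$ be null vectors
of this Hermitian form with $(e,n)=1$, and put $\varphi=(\cdot,n)$. Let
$\Omega\ne0$ be a two-form on $E$ whose kernel contains $e$ and $n$, and let
$\ve=\pm1$. We define $\eta$, $P$ and an antilinear map $I:E\to E$ by
\begin{equation}\label{rankone}
\eta|_E=\varphi\wedge\Omega,\qquad Px=\ve\varphi(x)n,\qquad
\Omega(x,y)=\tfrac12(y,Ix).
\end{equation}

\begin{Lem}\label{Nlem}
The tensors \eqref{rankone} satisfy \eqref{key} if and only if $I^3=-\ve I$.
In this case \eqref{BF} defines a symmetric datum.
\end{Lem}

\begin{proof}
The vector $n$ lies in the kernel of $\eta$, so \eqref{key} reduces to
$4(xy)(xz)=\eta(x,y,z)Px$. We have $\varphi\circ I=0$ and
\[ ex=\tfrac12\overline{Ix},\qquad
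xy=e\big(\varphi(x)y-\varphi(y)x\big)+\Omega(x,y)\bar n. \]
Consequently
\[ 4(ey)(ez)=\overline{\Omega(Iy,Iz)}\,n=-\Omega(I^2y,z)\,n. \]
So \eqref{key} holds for $x=e$ if and only if $I^3=-\ve I$. In that case it holds
for all $x$, since
\[ 4(xy)(xz)=\ve\,\Omega\big(\varphi(x)y-\varphi(y)x,\varphi(x)z-\varphi(z)x\big)n
=\eta(x,y,z)Px. \]
This gives \eqref{B3}.

On $W=IE$ we have $I^2=-\ve$. Since $W^\perp=\ker I$, the space $W$ is
nondegenerate. Let $\Pi$ be the orthogonal projection onto $W$. Then
$4\ip{ex}{\overline{ey}}=\ve(\Pi x,y)$, and the formula for $xy$ yields
\[ 4(xy)\alpha=\ip{Px}\alpha\Pi y+\ip{\Pi x}\alpha Py
-\ip{\Pi y}\alpha Px-\ip{Py}\alpha\Pi x. \]
Thus
\begin{equation}\label{BN}
\begin{aligned}
4B(x,\alpha)y={}&\ip{Px}\alpha(1+\Pi)y+\ip{(1+\Pi)x}\alpha Py\\
&+\ip{(1-\Pi)y}\alpha Px+\ip{Py}\alpha(1-\Pi)x.
\end{aligned}
\end{equation}
Since $P^2=P\Pi=\Pi P=0$, the operator $B(x,\alpha)$ commutes with $P$ and $\Pi$.
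As $B$ is built from $P$, $\Pi$ and the Hermitian structure, \eqref{B4} follows.
\end{proof}

In this situation $E$ is an orthogonal sum $(\bC e+\bC n)\oplus W\oplus U$, where
$U$ is an arbitrary pseudo-Hermitian space. For $\ve=1$, the pair $(W,I)$ is a
non-zero quaternionic pseudo-Hermitian space. For $\ve=-1$, it is the
complexification of a non-zero real symplectic space, namely the fixed space of
$I$. We denote the complete simply connected manifold with this datum by
$N(\ve,W,U)$. Its dimension is $4+4k+2\dim_\bC U$, where $\dim_\bC W=2k\ge2$.

\begin{Th}\label{list}
A strict nearly pseudo-K\"ahler manifold is Bochner-flat if and only if it is
locally isomorphic to one of the following:
\begin{enumerate}
\item[(I)] $M(\eta)$, where $\eta\neq0$ and $\Sigma\Sigma=0$;
\item[(II)] the product of $S^6_c$ and a pseudo-K\"ahler manifold of constant
holomorphic sectional curvature $-c$, which may be a point;
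\item[(III)] $S^6_c\times S^6_{-c}$, or $S^6(\cA)$ where $\cA$ is $\bC$ or
$\bR[t]/(t^2)$ and $\tau(1)=0$;
\item[(IV)] $N(\ve,W,U)$.
\end{enumerate}
Each sphere may be formed with the octonions or with the split octonions.
\end{Th}

\begin{proof}
The manifolds (I) and (IV) are Bochner-flat by construction. In (II) take $P=c$ on
the first factor and $P=-c$ on the second. The manifolds (III) are those of
Lemma \ref{perfect} with $\dim\cA=2$ and $\tau(1)=0$. Choose $t\in\cA$ with
$t^2\in\bR$ and $\tau(t)=1$. Then $a=\tau(a)t+\tau(ta)$ for all $a\in\cA$. With
$P=2t$, equation \eqref{H} gives
\begin{equation}\label{CF}
2B(x,\alpha)y=\ip x\alpha Py+\ip{Px}\alpha y.
\end{equation}
So these manifolds are Bochner-flat too.

Conversely, let $M$ be strict and Bochner-flat. By Propositions \ref{BFsym} and
\ref{datum}, it suffices to determine its datum. Put $K=\{x\in E\mid xE=0\}$.

Suppose that $K=0$. By the proof of Theorem \ref{split}, Lemma \ref{perfect}
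applies. From \eqref{H} and \eqref{BF} we get
\begin{equation}\label{tau}
\tau\big(H(x,\alpha)^2\big)=\tau\big(H(x,\alpha)\big)\ip{Px}\alpha.
\end{equation}
As $H$ is surjective, the hyperplane $\ker\tau=1^\perp$ is isotropic for the form
$\tau(ab)$. So it is contained in $\bR1$. Either $\cA=\bR$, which belongs to (II),
or $\dim\cA=2$ and $\tau(1)=0$, which is (III).

From now on let $K\ne0$. Since $(Px)y=x(Py)$, we have $PK\subset K$. Replacing $x$
by $x+k$ in \eqref{key}, with $k\in K$, gives
\[ \eta(x,y,z)Pk+\eta(Px,y,z)k=0. \]
Hence there is $c\in\bC$ such that
\begin{equation}\label{cc}
P|_K=-c,\qquad (P-c)E\subset K,\qquad 4(xy)(xz)=\eta(x,y,z)(P+c)x.
\end{equation}

Let $c\neq0$. Then $E=K\oplus E'$ with $E'=\ker(P-c)$, and \eqref{cc} shows that
$E'\subset(E'E')(E'E')$. In the splitting $V=V_1\oplus V_2$ of
Theorem \ref{split} we thus have $E'\subset(V_1)_\bC$ and $K\subset(V_2)_\bC$. So
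$E'$ and $K$ are the $(1,0)$-spaces of the two factors. These factors have constant
holomorphic sectional curvatures $c$ and $-c$. In particular $c$ is real. The second
factor is pseudo-K\"ahler. For the first, \eqref{tau} reads
$\tau(a^2)=c\,\tau(a)^2$, which forces $\cA=\bR$. This is (II).

Let $c=0$. We claim that
\begin{equation}\label{pol}
8(xy)(zw)=\eta(x,z,w)Py-\eta(y,z,w)Px+\eta(x,y,w)Pz-\eta(x,y,z)Pw.
\end{equation}
The difference of the two sides is skew in $x,y$ and in $z,w$, and it vanishes for
$z=x$ by \eqref{cc}. So it is alternating. It also changes sign when the two pairs
are exchanged, and is therefore zero. If $P=0$, then \eqref{pol} gives
$\Sigma\Sigma=0$, and we obtain (I).

Assume $P\ne0$ and let $\varphi=\ip\cdot{P\alpha}$ be non-zero. We regard $\varphi$
and $\eta|_E$ as forms on $E/K$, and put $d=\dim E/K$. Pairing \eqref{pol} with
$\alpha$ gives
\[ \eta(\cdot,z,w)\wedge\varphi=\eta(\cdot,\cdot,u),\qquad
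u=8(zw)\alpha-\varphi(z)w+\varphi(w)z. \]
The forms $\eta(\cdot,z,w)$ span $(E/K)^*$. So the vectors $u\in E/K$ for which
$\varphi$ divides $\eta(\cdot,\cdot,u)$ form a subspace of dimension $d-1$. The
restriction of $\eta$ to $\ker\varphi$ thus has a kernel of codimension at most
one, and hence vanishes. In other words, $\varphi$ divides $\eta|_E$.

If $P|_E$ had rank at least two, then $\eta|_E$ would be divisible by two
independent forms $\ip\cdot{P\alpha_1}$ and $\ip\cdot{P\alpha_2}$. So $EE$ would be
spanned by $P\alpha_1$, $P\alpha_2$ and one more vector. The $P\alpha_j$ lie in the
kernel of $\eta$, so that $(EE)(EE)=0$. This contradicts \eqref{cc}.

Hence $Px=\ve(x,n)n$ with $\ve=\pm1$ and $0\neq n\in K$. From $Pn=0$ we get
$(n,n)=0$. Choose a null vector $e$ with $(e,n)=1$ and put
$\Omega=\eta(e,\cdot,\cdot)$. Then $\eta$ and $P$ have the form \eqref{rankone},
and Lemma \ref{Nlem} leads to (IV).
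\end{proof}

\begin{Cor}\label{hol}
A strict nearly pseudo-K\"ahler manifold has pointwise constant holomorphic
sectional curvature if and only if it is locally isomorphic to some $S^6_c$ or to
some $M(\eta)$. The admissible forms $\eta$ are the non-zero elements of type
$(3,0)+(0,3)$ in
\[ \Lambda^3L\oplus(\Lambda^2L\wedge W)\subset\Lambda^3V\cong\Lambda^3V^*, \]
where $L\perp W$ are $J$-invariant subspaces of $V$, $L$ is isotropic and $W$ is
nondegenerate. The manifold $M(\eta)$ is flat if and only if the second component
of $\eta$ vanishes. Non-flat manifolds $M(\eta)$ exist precisely in the even
dimensions $\ge10$.
\end{Cor}

\begin{proof}
In Theorem \ref{list}, $P$ is a scalar only for (I) and for $S^6_c$. A form of the
stated kind has $\Sigma\subset L\oplus W$ and satisfies
$\eta(\Sigma,\Sigma,\cdot)=0$. Conversely, let $\Sigma\Sigma=0$. Put
$L=\Sigma\cap\Sigma^\perp$ and choose a $J$-invariant complement $W$ of $L$ in
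$\Sigma$. We have $\eta\in\Lambda^3\Sigma$ by \cite[Lemma 7]{CS1}, and
$\eta(W,W,\cdot)=0$ removes the components in $L\wedge\Lambda^2W$ and $\Lambda^3W$.

The support is isotropic exactly when the second component vanishes, where $W$ is
understood to be chosen inside $\Sigma$ as above. A non-zero second component
requires $\dim_\bC L\ge2$ and $\dim_\bC W\ge1$. Then
$\dim V\ge2\dim L+\dim W\ge10$. For examples in every even dimension $\ge10$, take
$\dim_\bC L=2$, $\dim_\bC W=1$ and any non-zero $\eta$ of the stated kind.
\end{proof}

In the flatness criterion of Corollary \ref{hol}, the components of $\eta$ thus
refer to a decomposition $\Sigma=L\oplus W$ of its support. The case $W=0$ is the
classification of \cite{CS1}.

\begin{Cor}\label{conf}
A strict nearly pseudo-K\"ahler manifold is conformally flat if and only if it is
locally isomorphic to one of the following: a flat $M(\eta)$; $S^6_c$; the product
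of $S^6_c$ and a K\"ahler factor of real dimension two and curvature $-c$, with
metric of either sign; a manifold of type (III); a manifold $N(\ve,W,0)$. Non-flat
examples exist precisely in the dimensions $6$ and $4k\ge8$.
\end{Cor}

\begin{proof}
The dimension is at least $6$. So conformal flatness means that
\[ 2R(X,Y)Z=\ip YZ PX+\ip{PY}Z X-\ip XZ PY-\ip{PX}Z Y, \]
where $P$ is twice the Schouten tensor. Since $R$ is $J$-invariant, $P$ commutes
with $J$. By \eqref{RB} and the Bianchi identity, the equation is equivalent to its
component \eqref{CF}. In particular it implies Bochner-flatness with the same $P$,
and it remains to test \eqref{CF} on the list of Theorem \ref{list}.

For (I), equation \eqref{CF} means $B=0$, which is flatness. For (II), it holds
whenever one of the arguments is tangent to the sphere. On the second factor
$B(x,\alpha)y$ is symmetric in $x,y$, so \eqref{CF} holds there exactly when the
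complex dimension is at most one. For (III), we have already proved \eqref{CF}.

For (IV), formula \eqref{BN} shows that \eqref{CF} is equivalent to the symmetry of
\[ \ip{(1-\Pi)y}\alpha Px+\ip{Py}\alpha(1-\Pi)x \]
in $x$ and $y$. This fails for $x=e$ and $0\ne y\in U$. If $U=0$, only the pair
$e,n$ has to be checked, and both orders give $\ve\ip n\alpha n$.
\end{proof}

\end{document}
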